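\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\con}{con}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\lm}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\nged}{\ntriangleright}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
\Large The exact formula for extensions and the branching rules
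for almost completely splittable modules
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute $\Ext^1_{\Sigma_n}(D^\nu,D^\mu)$ for every almost completely
splittable partition $\nu$ and every $\mu$ not strictly dominated by $\nu$.
Previously only an upper bound, due to Shchigolev, was known.
We then find all composition multiplicities of
$D^\nu{\uparrow}^{\Sigma_{n+1}}$ and prove Shchigolev's three conjectures
on branching rules.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p>2$, and let $D^\lm$ be the simple
module over $K\Sigma_n$ labelled by a $p$-regular partition $\lm$ of $n$.
Its restriction to $\Sigma_{n-1}$ and its induction to $\Sigma_{n+1}$ split
into block components $\Res_\alpha D^\lm$ and $\Ind^\alpha D^\lm$, where
$\alpha\in\Z_p$. The modular branching rules \cite{BK1,K2} give the socles of
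these components and tell which of them are simple. Their remaining
composition factors are unknown in general. They are closely connected with
extensions between simple modules.

Shchigolev \cite{S1} showed that if $\lm$ is completely splittable and
$\lm\nged\mu$, then $\Ext^1_{\Sigma_n}(D^\lm,D^\mu)\ne0$ for at most one
partition $\mu=\tilde\lm$. The partitions $\tilde\lm$ are called almost
completely splittable. In \cite[Theorem~8.2]{S2} he proved that
$\Ext^1_{\Sigma_n}(D^{\tilde\lm},D^\mu)$, where $\tilde\lm\nged\mu$, vanishes
unless $\mu=\cH_\ep(\lm)$ for a sequence $\ep$ from a certain list (the
notation is recalled in \S\ref{big}). For a given height $H$ of $\lm$, the list
contains two or three sequences for which the dimension is at most~$1$.
It also contains a family $\ep(H,x,i)$, in general infinite, for which the
dimension is not estimated. He noted that the bound is not sharp and announced
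an exact formula, which we have not found in the literature. From the bound he
obtained $\Ind^\alpha D^{\tilde\lm}$ under three additional hypotheses
\cite[Theorem~9.6]{S2}, and he stated three conjectures
\cite[Conjectures~9.7--9.9]{S2}.

We settle these questions. More precisely, we
\begin{itemize}
\item prove the exact formula (Theorem~\ref{t:main}). Each of the two or three
sequences gives dimension $1$ whenever it is applicable. Of the whole family
$\ep(H,x,i)$ only $(-2,1,1)$ gives an extension, again of dimension~$1$;
\item prove a similar formula for the partitions whose extreme beads are at
distance $p$ (Theorem~\ref{t:wall});
\item prove Conjecture~9.8 of \cite{S2} (Theorem~\ref{t:res});
\item describe $\Ind^\alpha D^{\tilde\lm}$ with no additional hypothesis
(Theorem~\ref{t:ind}). This proves Conjectures~9.7 and~9.9 of \cite{S2}.
It also reveals one family, not covered by the conjectures, in which the
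trivial module occurs twice.
\end{itemize}
The formula covers all $\mu$ with $\tilde\lm\nged\mu$, and together with
\cite{S1} all $\mu$ of height at most $H$. Like \cite{S2}, we do not treat the
partitions $\mu\vartriangleleft\tilde\lm$ of height greater than $H$. For $H=2$
the formula is contained in the work of Kleshchev and Sheth \cite{KS}.

The idea of estimating extensions by repeated restriction comes from
\cite{KS,S1,S2}. The induction of \cite{S2} stops when two beads meet on one
runner. We continue from that point and let one of the two beads travel along
the abacus. This is an abacus counterpart of the star operations of Kazhdan and
Lusztig \cite{KL}. Empty runners are discarded by means of Scopes's reflections
\cite{Sc}.

Notation and known results are collected in \S2, and the inequalities we need
are proved in \S3. Partitions with two beads on one runner are studied in \S4.
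The exact formula is deduced in \S5 and applied to branching rules in \S6.
Gradings, and James's conjecture for blocks of small weight, are used only
in \S6.

\section{Notation and definitions}

\subsection{Partitions and abaci}\label{abaci}
We write $[r,s]=\{i\in\Z:r\le i\le s\}$. The height of a partition $\ka$ is
$h(\ka)$, and $\trianglelefteq$ is the dominance order. Removing a node $A$ from
$\ka$ gives $\ka_A$, and adding a node $B$ gives $\ka^B$.

Fix $H$ with $2\le H<p$. A partition $\ka$ of height at most $H$ is $p$-regular.
We identify it with its set of \emph{beads} $\{\ka_i+H-i:1\le i\le H\}$, written
in braces. All negative positions are regarded as occupied. \emph{Runner} $j$
is the class of $j$ modulo $p$. Two such partitions of $n$ lie in the same block
if and only if they have equally many beads on each runner.

A position $b$ is \emph{removable} if $b$ is occupied and $b-1$ is not, and
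\emph{addable} if $b-1$ is occupied and $b$ is not. These positions correspond
to the removable and addable nodes of residue $b-H$, which we call $j$-nodes if
$b$ is on runner $j$. The node $(H+1,1)$ corresponds to position $0$. List the
removable and addable positions of runner $j$ in increasing order, and
repeatedly erase a removable position followed by an addable one. The remaining
removable positions are \emph{normal}, and the remaining addable ones are
\emph{conormal}. Their numbers are $\nor_j(\ka)$ and $\con_j(\ka)$; the
difference of these numbers is constant on a block. The operator $\tilde e_j$
removes the node at the least normal position, and $\tilde f_j$ adds the node at
the greatest conormal position.

We order $H$-subsets of $\Z$ lexicographically, comparing the greatest elements
first. If $\ka\trianglelefteq\gm$, then $\ka\le\gm$, $\max\ka\le\max\gm$ and
$\min\ka\ge\min\gm$. An interval is the least $H$-subset with its sum. So is an
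interval with one end moved one step outwards.

\subsection{Modules}
We put $\ext(\ka,\gm)=\dim\Ext^1_{\Sigma_n}(D^\ka,D^\gm)$. This number is
symmetric in $\ka$ and $\gm$, since simple modules are self-dual. We write
$E_j=\Res_{j-H}$ and $F_j=\Ind^{j-H}$. Their divided powers $E_j^{(k)}$ and
$F_j^{(k)}$ are exact and biadjoint.

\begin{prop}\label{p:br}
Let $\ka$ be $p$-regular.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorems 11.2.10, 11.2.11]{K2}}
$F_j^{(k)}D^\ka\ne0$ if and only if $k\le\con_j(\ka)$. In that case it is
self-dual with head and socle $D^{\tilde f_j^k\ka}$. This factor occurs
$\binom{\con_j(\ka)}k$ times, and all other factors have a smaller value of
$\nor_j$. The module is simple if $k=\con_j(\ka)$. The same holds with $E_j$,
$\tilde e_j$, $\nor_j(\ka)$ in place of $F_j$, $\tilde f_j$, $\con_j(\ka)$.
\item[(b)] {\rm\cite[Theorems E, E$'$]{BK1}}
If $B$ is the $i$th conormal $j$-node from the bottom and $\ka^B$ is
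$p$-regular, then $[F_jD^\ka:D^{\ka^B}]=i$. If $A$ is the top normal $j$-node
and $\ka_A$ is $p$-regular, then $[E_jD^\ka:D^{\ka_A}]=1$.
\item[(c)] {\rm\cite[9.3, 17.14]{J}}
$E_jS^\ka$ and $F_jS^\ka$ have filtrations by the Specht modules $S^{\ka_A}$
and $S^{\ka^B}$, where $A$ and $B$ run over the removable and the addable
$j$-nodes. The lowest $B$ gives a submodule.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite{KS}; \cite[Propositions 2.1, 2.2, Lemmas 3.2, 3.3]{S2}}]
\label{p:ks}
Let $\ka,\gm$ be $p$-regular partitions of $n$ with $h(\ka)<p$ and
$\ka\nged\gm$.
\begin{enumerate}
\item[(a)] $\ext(\ka,\gm)=\dim\Hom(\rad S^\ka,D^\gm)$. In particular, it is $0$
unless $\ka\vartriangleleft\gm$.
\item[(b)] If $\ka\ne\gm$, then $\Ext^1(S^\ka,D^\gm)=0$.
\item[(c)] Suppose $\nor_j(\ka)=0<\nor_j(\gm)$ or $\con_j(\ka)=0<\con_j(\gm)$.
Then $\ext(\ka,\gm)\le1$, and $\ext(\ka,\gm)=0$ unless $\ka$ is obtained from
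$\gm$ by removing one $j$-node and adding one $j$-node.
\end{enumerate}
\end{prop}

The next statement is a special case of the Jantzen--Schaper formula \cite{JM}.
Here $v_p$ is the $p$-adic valuation.

\begin{prop}\label{p:js}
Let $h(\ka)\le H$, and let the partition $\gm$ be obtained from $\ka$ by
replacing two beads $a<a'$ with $a-s$ and $a'+s$, where $s>0$. Put
$J=v_p(s)-v_p(a'-a+s)$. If $J\ne0$, then $S^\ka$ is not simple. If $|J|\le1$ and
no partition of the block of $\ka$ lies strictly between $\ka$ and $\gm$, then
$[S^\ka:D^\gm]=|J|$.
\end{prop}

\begin{prop}\label{p:two}
Let $\ka\vartriangleleft\gm$ have height at most $2$, and put
$d=\ka_1-\ka_2+1$.
\begin{enumerate}
\item[(a)] {\rm\cite[24.15]{J}} $[S^\ka:D^\gm]\le1$.
\item[(b)] {\rm\cite[Theorem 3.5]{KS}} If $d=p$, then $\ext(\ka,\gm)$ is $1$
for $\ka_2-\gm_2=p^2-p$ and $0$ otherwise.
\end{enumerate}
\end{prop}

We use two elementary remarks. First, if a module $N$ has simple head $D^\ka$,
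then $\Hom(\rad N,D^\gm)$ embeds into $\Ext^1(D^\ka,D^\gm)$. This embedding is
an isomorphism if $\Ext^1(N,D^\gm)=0$. Second:

\begin{lemma}\label{l:sd}
A self-dual module $M$ is semisimple if each constituent of its head occurs in
$M$ exactly once.
\end{lemma}
\begin{proof}
Such a constituent $D$ also lies in the socle. The composite $D\to M\to D$ is
nonzero, because $D$ occurs only once. Hence the whole head splits off, and its
complement has zero head.
\end{proof}

\subsection{Operation $\cH_\ep$ and big partitions}\label{big}
We follow \cite{S2}. For $\ep\in\Z^H$, the partition $\cH_\ep(\ka)$ is obtained
by adding $p\ep_i$ to the $i$th greatest bead of $\ka$ for each $i$. It is
defined when the result consists of $H$ distinct nonnegative integers.

Let $\lm$ have height $H$ and beads $b_1>\dots>b_H$. Then $b_i$ is the hook
length $h_{i,1}(\lm)$. Put $\chi(\lm)=b_1-b_H+1$. By \cite{K1}, $D^\lm$ is
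completely splittable if and only if $\chi(\lm)\le p$. Such a $\lm$ is
\emph{big} if $b_1\ge p$, and then
\[
\tilde\lm=\cH_{(-1,0^{H-2},1)}(\lm)=\{b_H+p,\,b_2,\dots,b_{H-1},\,b_1-p\}
\]
is called \emph{almost completely splittable}. The height of a big partition in
the sense of \cite{S2} always lies in $[2,p-1]$, so our restriction on $H$
loses nothing.

\begin{prop}[{\cite[Theorem 6]{S1}}]\label{p:cs}
Let $\lm$ be completely splittable and $\lm\nged\mu$. Then $\ext(\lm,\mu)$ is
$1$ if $\lm$ is big and $\mu=\tilde\lm$, and $0$ otherwise.
\end{prop}

\section{Inequalities}

\subsection{Removing and adding nodes}
The first lemma is a standard use of adjointness; compare \cite{GKM}.

\begin{lemma}\label{l:move}
Let $\ka\ne\gm$ be $p$-regular partitions in the same block. If
$\nor_j(\ka)=\nor_j(\gm)=k$, then
$\ext(\ka,\gm)\le\ext(\tilde e_j^k\ka,\tilde e_j^k\gm)$. If
$\con_j(\ka)=\con_j(\gm)=k$, then
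$\ext(\ka,\gm)\le\ext(\tilde f_j^k\ka,\tilde f_j^k\gm)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:br}(a), the module $U=F_j^{(k)}D^{\tilde e_j^k\gm}$ has
socle $D^\gm$ and has no factor $D^\ka$. So $\Ext^1(D^\ka,D^\gm)$ embeds into
\[
\Ext^1(D^\ka,U)\cong\Ext^1(E_j^{(k)}D^\ka,D^{\tilde e_j^k\gm})
=\Ext^1(D^{\tilde e_j^k\ka},D^{\tilde e_j^k\gm}).
\]
The second assertion is dual.
\end{proof}

For one pair of partitions, Proposition~\ref{p:ks}(c) is not strong enough.

\begin{lemma}\label{l:special}
Let $H=3$, $\ka=\{1,p,2p\}$ and $\gm=\{0,p,2p+1\}$. Then $\ext(\ka,\gm)=0$.
\end{lemma}
\begin{proof}
The partition $\rho=\{0,p,2p\}$ has three addable $1$-nodes, all conormal.
Adding them gives $\ka$, $\zeta=\{0,p+1,2p\}$ and $\gm$. Let $N=F_1D^\rho$, and
let $N_1$ be the image in $N$ of the submodule $S^\ka$ of $F_1S^\rho$. Then
$N/N_1$ is filtered by quotients of $S^\zeta$ and $S^\gm$. So it has no factor
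$D^\ka$ and at most one factor $D^\zeta$. Since $[N:D^\zeta]=2$, the module
$D^\zeta$ occurs in $N_1$.

Suppose $U$ is a module of length $2$ with head $D^\ka$ and socle $D^\gm$. We
have $E_1D^\ka=0$ and $E_1D^\gm=D^\rho$, so $\Hom(U,N)\ne0$. As
$\soc N=D^\gm$, a nonzero map $U\to N$ is injective. Its image lies in $N_1$,
because $D^\ka$ does not occur in $N/N_1$. Since $D^\ka$ occurs in $N_1$ only as
the head, the image equals $N_1$. But $D^\zeta$ does not occur in $U$.
\end{proof}

\subsection{Compression}
Let $\ka\ne\gm$ be partitions of height at most $H$ in the same block. Let
$j_0<\dots<j_{m-1}$ be the runners in $[0,p-1]$ that carry their beads.
Replacing each bead $j_i+pl$ by $i+ml$, we obtain two $H$-subsets $X,Y$ of
$\Z_{\ge0}$. This replacement is increasing. We call $(X,Y)$ the
\emph{compression} of $(\ka,\gm)$, and $(\ka,\gm)$ a \emph{realization} of
$(X,Y)$. Every choice of $j_0<\dots<j_{m-1}$ gives a realization.

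\begin{lemma}\label{l:comp}
\begin{enumerate}
\item[(a)] The number $\ext(\ka,\gm)$ is the same for all realizations of
$(X,Y)$. Denote it by $\ext_m(X,Y)$.
\item[(b)] If $0\notin X\cup Y$, then $\ext_m(X,Y)\le\ext_m(X-1,Y-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Any two realizations are connected by steps in which all $k$ beads of a
runner $j\ne0$ pass to the empty runner $j-1$, or back. Before such a step
$\nor_j=k$ for both partitions, and after it $\con_j=k$. Apply both parts of
Lemma~\ref{l:move}.

(b) Take $j_i=i$. Runner $p-1$ is empty, as $m<p$. So all $k$ beads of runner
$0$ are normal. Applying $\tilde e_0^k$ gives a realization of $(X-1,Y-1)$, and
Lemma~\ref{l:move} applies.
\end{proof}

Now let $m\ge2$. Let $X\ne Y$ be any $H$-subsets of $\Z$ with the same sum and
the same positive number of elements in each class modulo $m$. We put
\[
z=\min(X\cup Y),\qquad x(X,Y)=\ext_m(X-z,Y-z).
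\]
This number is invariant under translation. By Lemma~\ref{l:comp}(b), it is an
upper bound for $\ext_m$ of every nonnegative translate of $(X,Y)$.

We apply the terminology of \S\ref{abaci} to $X$ and $Y$ with $m$ in place of
$p$, regarding only their $H$ elements as occupied. The \emph{$j$-profile} of
$X$ is the multiset consisting of the beads of runner $j$ and the numbers $b+1$,
where $b$ is a bead of runner $j-1$.

\begin{lemma}\label{l:rules}
\begin{enumerate}
\item[(a)] Suppose runner $j$ carries two beads, $\nor_j(X)=\nor_j(Y)=1$, and
neither normal bead is $z$. Then $x(X,Y)\le x(\tilde e_jX,\tilde e_jY)$.
\item[(b)] Suppose runner $j-1$ carries two beads, $\con_j(X)=\con_j(Y)=1$, and
$z$ is not on runner $j$. Then $x(X,Y)\le x(\tilde f_jX,\tilde f_jY)$.
\item[(c)] Let $X<Y$. Suppose that either $\nor_j(X)=0$ and $Y$ has a normal
bead other than $z$ on runner $j$, or $\con_j(X)=0<\con_j(Y)$ and $z$ is not on
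runner $j$. Then $x(X,Y)\le1$. If $x(X,Y)=1$, then $X$ and $Y$ have the same
$j$-profile and agree outside runners $j-1$ and $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translate so that $z=0$. Choose a realization in which the runners corresponding
to $j-1$ and $j$ are adjacent; for $j\equiv0$ these are $p-1$ and $0$. If
$j\not\equiv0$, the removable and addable positions of the realization are those
of $X$ and $Y$. If $j\equiv0$, the only difference is at position $0$, which is
the least one. It does not affect the other normal beads. Now (a) and (b) follow
from Lemmas~\ref{l:move} and~\ref{l:comp}(b). Part (c) follows from
Proposition~\ref{p:ks}(c); the added node is not $(H+1,1)$, since both
partitions have height at most $H$.
\end{proof}

\section{Wall partitions}

\begin{definition}
A partition $\om$ of height at most $H$ is a wall partition if
$\max\om-\min\om=p$.
\end{definition}

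\begin{theorem}\label{t:wall}
Let $\om$ be a wall partition and $\gm$ a $p$-regular partition of the same
number with $\om\nged\gm$. Then $\ext(\om,\gm)=1$ if $\gm=\cH_\eta(\om)$, where
\begin{enumerate}
\item[(1)] $H=2$ and $\eta=(p-1,1-p)$, or
\item[(2)] $H=3$ and $\eta=(1,-1,0)$ or $(0,1,-1)$, or
\item[(3)] $H>3$ and $\eta=(0,-1,0^{H-4},1,0)$.
\end{enumerate}
In all other cases $\ext(\om,\gm)=0$.
\end{theorem}
\begin{proof}
For $H=2$ this is Proposition~\ref{p:two}(b). Let $H\ge3$ and $m=H-1$. Suppose
$\ext(\om,\gm)\ne0$. Then $\om\vartriangleleft\gm$, so $h(\gm)\le H$. After
compression and translation the pair $(\om,\gm)$ becomes
\[
X=[0,m],\qquad Y=\{mu,mv\}\cup\{i+ml_i:1\le i\le m-1\},
\]
where $u>v$ and $u+v+\sum l_i=1$. We have $x(X,Y)>0$, $X<Y$ and $z=\min Y<0$.

\smallskip
\emph{Step 1: $u\ge l_1\ge\dots\ge l_{m-1}\ge v-1$.}
If $u<l_1$, take $j=1$. If $l_i<l_{i+1}$, take $j=i+1$. In both cases
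$\nor_j(X)=0$, while the bead of $Y$ on runner $j$ is normal and is not $z$. If
$l_{m-1}<v-1$, take $j=0$. Then $\con_0(X)=0<\con_0(Y)$, and $z$ is not on
runner $0$. In all three cases the $j$-profile of $X$ has a repeated element and
that of $Y$ has none. This contradicts Lemma~\ref{l:rules}(c).

\smallskip
\emph{Step 2: the case $l_1>v$ and $u>l_{m-1}+1$.}
Here $\con_1(X)=\con_1(Y)=1$, and $z$ is not on runner $1$. By
Lemma~\ref{l:rules}(b), $x(X,Y)\le x(X',Y')$, where
\[
X'=[0,m-1]\cup\{m+1\},\qquad Y'=(Y\setminus\{mv\})\cup\{mv+1\}.
\]
We have $X'<Y'$ and $\nor_0(X')=0$. The bead $mu$ of $Y'$ is normal and is not
the least one. So Lemma~\ref{l:rules}(c) applies with $j=0$.

If $m\ge3$, the $0$-profile of $X'$ is $\{0,m\}$, which gives $u=1$ and
$l_{m-1}=-1$. The other runners give $l_1=1$, $v=0$, and $l_i=0$ for
$1<i<m-1$. Thus $\gm$ is as in (3), and $\ext(\om,\gm)\le1$.

If $m=2$, the $0$-profile of $X'$ is $\{0,2,4\}$, which gives $u=2$, $l_1=0$ and
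$v=-1$. Then $(X'+1,Y'+1)=(\{1,2,4\},\{0,2,5\})$ is the compression of the pair
in Lemma~\ref{l:special}. So $x(X',Y')=0$, a contradiction.

\smallskip
In the next two steps we use the following observation. An interval of $m$ beads
contributes to runner $j$ either nothing, or a removable position followed by an
addable one, and these cancel.

\smallskip
\emph{Step 3: the case $l_1\le v$.}
By Step~1, the beads of $Y$ other than $mu$ form an interval. Comparing sums, we
get $Y=Y_0$ for some $k\ge1$, where
\[
X_a=[1,m]\cup\{-a\},\qquad Y_a=[-k,m-1-k]\cup\{m+km-a\}.
\]
Let $0\le a<k$ and $j=-a$. The only normal beads of $X_a$ and $Y_a$ on runner
$j$ are $-a$ and $m+km-a$, and $z=-k$. Lemma~\ref{l:rules}(a), applied $k$
times, gives $x(X,Y)\le x(X_k,Y_k)$.

Both $X_k$ and $Y_k$ have least bead $-k$. Realize the pair with this bead at
position $0$. Then $X_k$ becomes a completely splittable partition of height
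$m$, and $X_k<Y_k$. By Proposition~\ref{p:cs}, the greatest bead of $Y_k$ must
be $m+1$. So $k(m-1)=1$, that is, $m=2$ and $k=1$. Hence
$\gm=\cH_{(1,-1,0)}(\om)$.

\smallskip
\emph{Step 4: the case $u\le l_{m-1}+1$.}
Now the beads of $Y$ other than $mv$ form an interval. So $Y=Y_0$ for some
$k\ge1$, where this time
\[
X_a=[0,m-1]\cup\{m+a\},\qquad Y_a=[k+1,k+m]\cup\{a-km\}.
\]
If $m=2$ and $k=1$, then $\gm=\cH_{(0,1,-1)}(\om)$. Otherwise $k+1<km$. Let
$0\le a\le k$ and $j=a+1$. The only conormal positions of $X_a$ and $Y_a$ on
runner $j$ are $m+a+1$ and $a+1-km$, and $z=a-km$ is on runner $j-1$. By
Lemma~\ref{l:rules}(b), $x(X,Y)\le x(X_{k+1},Y_{k+1})$. However,
\[
\max X_{k+1}>\max Y_{k+1},\qquad \min X_{k+1}>\min Y_{k+1}.
\]
So the corresponding partitions are incomparable in the dominance order, and
$x(X_{k+1},Y_{k+1})=0$ by Proposition~\ref{p:ks}(a). This is a contradiction.

\smallskip
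\emph{Step 5: the listed extensions exist.}
Put $R=\rad S^\om$. By Proposition~\ref{p:ks}(a) and Steps 1--4, only the listed
partitions can occur in the head of $R$.

Let $H>3$, and suppose the partition $\gm$ of (3) is defined.
Proposition~\ref{p:js} applies to $\om$ and $\gm$ with $J=-1$, so $R\ne0$. Hence
$\ext(\om,\gm)\ge1$, and equality holds by Step~2.

Let $H=3$. The two partitions of (2) correspond to $Y=\{-1,0,4\}$ and
$Y=\{-2,2,3\}$. Among the sets $Y\ne X$ of the form above, the first is the only
one with $\min Y\ge-1$, and the second is the only one with $\max Y\le3$. So each
of the two partitions strictly dominates no partition of the block of height at
most $3$ other than $\om$. By Proposition~\ref{p:js} with $J=1$, each of them
occurs in $R$ exactly once whenever it is defined.

Suppose one of them, $\gm$, is defined but does not occur in the head of $R$.
Then this head is $D^{\gm'}$, where $\gm'$ is the other one. Every factor
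$D^\delta$ of $\rad R$ satisfies $\delta\ne\gm'$ and $\gm'\nged\delta$. By
Proposition~\ref{p:ks}(b), $\Ext^1(S^{\gm'},\rad R)=0$. So $R$ is a quotient of
$S^{\gm'}$, and $\gm'\vartriangleleft\gm$. We have just seen that this is false.
\end{proof}

\section{Exact formula}\label{exact}

In this section $\lm$ is a big partition with beads $b_1>\dots>b_H$, and
$\nu=\tilde\lm$. The partitions of height at most $H$ in the block of $\lm$ are
the $\cH_\ep(\lm)$ with $\sum\ep_i=0$.

Lexicographically, the two least of them are $\lm<\nu$. Indeed, if no bead
exceeds $b_H+p$, then $\ep_H\le1$ and $\ep_i\le0$ for $i<H$. So either $\ep=0$,
or $\ep_H=1$ and one entry is $-1$; the least choice is $\ep_1=-1$.

We call $\ep$ \emph{monotone} if $\ep_1\le\dots\le\ep_H$. Let $\cS_H$ be the set
of sequences obtained from $(-1,0^{H-2},1)$ by interchanging two adjacent
unequal entries:
\[
\cS_2=\{(1,-1)\},\qquad
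\cS_H=\{(0,-1,0^{H-3},1),\ (-1,0^{H-3},1,0)\}\quad(H>2).
\]

\subsection{Case of non-monotone sequences}

\begin{lemma}\label{l:swap}
Let $\mu=\cH_\ep(\lm)$, where $\ep$ is not monotone. Then $\ext(\nu,\mu)\le1$,
and $\ext(\nu,\mu)=0$ unless $\ep\in\cS_H$.
\end{lemma}
\begin{proof}
Choose $i$ with $\ep_i>\ep_{i+1}$. Compress $(\nu,\mu)$, with $m=H$. The runners
of $b_{i+1}$ and $b_i$ become $j-1$ and $j$ for some $j$. The bead of $\nu$ on
runner $j$ is not normal. That of $\mu$ is normal and is not the least bead.
Since $\nu<\mu$, the claim follows from Lemma~\ref{l:rules}(c).
\end{proof}

\begin{lemma}\label{l:dec}
Let $\mu=\cH_\ep(\lm)$, where $\ep$ is not monotone.
\begin{enumerate}
\item[(a)] $[S^\lm:D^\mu]=0$.
\item[(b)] If $\ep\in\cS_H$ and $h(\ka)\le H$, then $[S^\ka:D^\mu]$ is $1$ for
$\ka\in\{\nu,\mu\}$ and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $i$ with $\ep_i>\ep_{i+1}$ and put
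$G=E_{b_{i+1}+1}\cdots E_{b_i-1}E_{b_i}$. For $\ka=\cH_\theta(\lm)$, let
$\ka^\circ$ be obtained by decreasing the bead $b_i+p\theta_i$ by $b_i-b_{i+1}$.
The runners passed on the way carry no beads. By Proposition~\ref{p:br},
$GS^\ka$ is $S^{\ka^\circ}$ if $\ka^\circ$ consists of $H$ distinct nonnegative
integers, and is $0$ otherwise. Also, $GD^\ka$ is $D^{\ka^\circ}$ if
$\theta_i>\theta_{i+1}$, and is $0$ otherwise. Therefore
\[
[S^\ka:D^\mu]=[GS^\ka:D^{\mu^\circ}].
\]
As $GS^\lm=0$, this gives (a).

If $\ep\in\cS_H$, then $\mu^\circ$ compresses to an interval with one end moved
one step outwards. So it is the least partition of height at most $H$ in its
block. Hence the multiplicity is $1$ if $\ka^\circ=\mu^\circ$, and $0$
otherwise. The equality $\ka^\circ=\mu^\circ$ means that $\ka=\mu$ or $\ka=\nu$.
\end{proof}

In the next two lemmas we assume $\chi(\lm)=p$, that is, $b_1+1=b_H+p$, and we
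let $j$ be the runner of $b_H$. Then $\nor_j(\cH_\ep(\lm))$ is $1$ if
$\ep_H>\ep_1+1$, and $0$ otherwise. In particular,
\begin{equation}\label{e:nor}
\nor_j(\cH_\ep(\lm))=1\quad\text{if $\ep$ is monotone and nonzero.}
\end{equation}

\begin{lemma}\label{l:res}
Let $\chi(\lm)=p$, let $A$ be the addable node in the first row of $\lm$, and
let $N=E_jD^{\lm^A}$. Then $N$ has head and socle $D^\nu$, and
\[
\rad N/\soc N\cong D^\lm\oplus\bigoplus_\ep D^{\cH_\ep(\lm)},
\]
where $\ep$ runs over the elements of $\cS_H$ for which $\cH_\ep(\lm)$ is
defined. For these $\ep$ we have $\ext(\nu,\cH_\ep(\lm))=1$.
\end{lemma}
\begin{proof}
The beads $b_H$ and $b_H+p$ of $\lm^A$ are normal, and $\tilde e_j\lm^A=\nu$. By
Proposition~\ref{p:br}(a), $N$ has head and socle $D^\nu$, and
$M=\rad N/\soc N$ is self-dual. All factors of $M$ have $\nor_j=0$. By
Proposition~\ref{p:br}(c), they have height at most $H$. If $D^\mu$ is in the
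head of $M$, then $\ext(\nu,\mu)\ne0$. By \eqref{e:nor} and Lemma~\ref{l:swap},
either $\mu=\lm$ or $\mu=\cH_\ep(\lm)$ with $\ep\in\cS_H$. In view of
Lemma~\ref{l:sd}, it remains to show that each of these occurs in $N$ exactly
once. For $\lm$ this is Proposition~\ref{p:br}(b).

Let $\mu=\cH_\ep(\lm)$ with $\ep\in\cS_H$, and let $h(\ka)\le H$. By
Lemma~\ref{l:dec}(b), $[E_jS^\ka:D^\mu]$ counts those of $\nu,\mu$ that arise
from $\ka$ by removing a $j$-node. The partition $\nu$ arises only from
$\ka=\lm^A$. If $H>2$, then $\ep_H=\ep_1+1$, so $\mu$ arises from no such $\ka$.
If $H=2$, then $\mu$ arises only from $\ka=\{b_2+2p,b_2-p\}$. In that case
$[S^{\lm^A}:D^\ka]=0$ by Proposition~\ref{p:js}, since $\lm^A=\{b_2+p,b_2\}$ and
$J=0$. So in all cases $D^\mu$ does not occur in $E_j\rad S^{\lm^A}$, and
\[
[N:D^\mu]=[E_jS^{\lm^A}:D^\mu]=1.
\]
Finally, $D^\mu$ is a quotient of $\rad N$, so $\ext(\nu,\mu)\ne0$. It equals
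$1$ by Lemma~\ref{l:swap}.
\end{proof}

\subsection{Case of monotone sequences}

\begin{lemma}\label{l:mono}
Let $\chi(\lm)=p$ and $\mu=\cH_\ep(\lm)\ne\lm,\nu$, where $\ep$ is monotone.
Then $\om=\tilde e_j\nu$ is a wall partition, and
\[
\ext(\nu,\mu)=\ext(\om,\cH_\eta(\om)),\qquad\text{where }
\eta=(\ep_H-1,\ep_2,\dots,\ep_{H-1},\ep_1+1).
\]
\end{lemma}
\begin{proof}
We have $\om=\{b_1,\dots,b_{H-1},b_1-p\}$, and $\gm=\tilde e_j\mu$ equals
$\cH_\eta(\om)$. Also $\om<\gm$, since $\om$ compresses to an interval. By
\eqref{e:nor}, Lemma~\ref{l:move} and Theorem~\ref{t:wall},
\[
\ext(\nu,\mu)\le\ext(\om,\gm)\le1.
\]

Suppose $\ext(\om,\gm)=1$. By Propositions~\ref{p:ks}(a) and~\ref{p:cs}, the
module $R=\rad S^\lm$ has head $D^\nu$. We have $E_jS^\lm=S^\om$, $E_jD^\lm=0$
and $E_jD^\nu=D^\om$. Hence $E_j\rad R=\rad S^\om$, and
\[
\Hom(\rad R,F_jD^\gm)\cong\Hom(\rad S^\om,D^\gm)\ne0.
\]
By Lemma~\ref{l:dec}(a) and \eqref{e:nor}, all factors of $R$ have $\nor_j=1$.
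The only factor of $F_jD^\gm$ with this property is $D^\mu$. So $D^\mu$ is a
quotient of $\rad R$, and $\ext(\nu,\mu)\ne0$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\lm$ be a big partition of $n$ of height $H$, and let $\mu$ be a
$p$-regular partition of $n$ with $\tilde\lm\nged\mu$. Then
$\Ext^1_{\Sigma_n}(D^{\tilde\lm},D^\mu)\cong K$ if $\mu=\cH_\ep(\lm)$, where
\begin{enumerate}
\item[(1)] $H=2$ and $\ep=(1,-1)$ or $(-p,p)$, or
\item[(2)] $H=3$ and $\ep=(0,-1,1)$, $(-1,1,0)$, $(-1,-1,2)$ or $(-2,1,1)$, or
\item[(3)] $H>3$ and $\ep=(0,-1,0^{H-3},1)$, $(-1,0^{H-3},1,0)$ or
$(-1,-1,0^{H-4},1,1)$.
\end{enumerate}
In all other cases $\Ext^1_{\Sigma_n}(D^{\tilde\lm},D^\mu)=0$.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:ks}(a), we may assume $\mu=\cH_\ep(\lm)\ne\lm,\nu$. The
partition $\lm$ compresses to an interval. So there is a realization in which
the runner of $b_H$ immediately follows that of $b_1$. Passing to it changes
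neither $\ep$ nor, by Lemma~\ref{l:comp}(a), the number $\ext(\nu,\mu)$. Thus we
may assume $\chi(\lm)=p$.

If $\ep$ is not monotone, apply Lemmas~\ref{l:swap} and~\ref{l:res}. If $\ep$ is
monotone, apply Lemma~\ref{l:mono} and Theorem~\ref{t:wall}. The four sequences
$\eta$ of that theorem correspond to $\ep=(-p,p)$, $(-1,-1,2)$, $(-2,1,1)$ and
$(-1,-1,0^{H-4},1,1)$.
\end{proof}

\emph{Example.} Let $p=5$ and $\lm=(8,6,6)$, so $\tilde\lm=(9,6,5)$. The
partitions $\mu\vartriangleright\tilde\lm$ with $\ext(\tilde\lm,\mu)\ne0$ are
$(9,9,2)$, $(10,5,5)$, $(14,4,2)$ and $(10,10)$. The bound of \cite{S2} also
allows $(19,1)$, which corresponds to $\ep(3,4,1)=(-2,-1,3)$.

\section{Applications to branching rules}

\subsection{Preliminary facts}
We write $[M]$ for the class of a module $M$ in the Grothendieck group.

\begin{prop}[{\cite[Lemma 3.10]{S2}}]\label{p:twice}
Let $\ka$ be $p$-regular with exactly two conormal $j$-nodes, $A$ above $B$.
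Then $[F_jD^\ka:D^\gm]\le2[S^{\ka^A}:D^\gm]$ for every $p$-regular
$\gm\ne\ka^B$.
\end{prop}

We use the grading of $K\Sigma_n$ from \cite{BK2}. Each simple module has a
self-dual graded lift, and the \emph{degree} of a graded composition factor is
its shift relative to this lift. A graded lift of an indecomposable module is
unique up to shift.

\begin{prop}\label{p:gr}
Let $\ka$ be $p$-regular.
\begin{enumerate}
\item[(a)] If $\con_j(\ka)=2$, then $F_jD^\ka$ has a self-dual graded lift with
head in degree $-1$ and socle in degree $1$.
\item[(b)] $S^\ka$ has a graded lift with head in degree $0$ and a homogeneous
basis indexed by the standard tableaux. The vector of a tableau lies in the
weight space of its residue sequence. Its degree is computed by adding the nodes
one at a time. Each node contributes the number of addable nodes minus the
number of removable nodes of its residue in the higher rows.
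\item[(c)] If $\ka$ lies in a block of weight $w\le4$ with $w<p$, then all
factors of the radical of the graded projective cover of $D^\ka$ have positive
degree.
\end{enumerate}
\end{prop}

Part (a) is the graded branching rule of \cite[\S4]{BK2}. Part (b) is the
theorem of \cite{BKW}, in the form given in \cite[\S7]{KMR}. For (c), the
adjustment matrix of such a block is the identity \cite{R,F1,F2}. So its graded
decomposition matrix $\mathbf D$ is the one in characteristic $0$, whose
off-diagonal entries lie in $q\Z_{\ge0}[q]$ \cite[\S5]{BK2}. The graded Cartan
matrix is $\mathbf D^t\mathbf D$ by \cite{HM}.

\subsection{Restricting modules close to completely splittable}
The following theorem is Conjecture~9.8 of \cite{S2}.

\begin{theorem}\label{t:res}
Let $\lm$ be completely splittable of height $H$ with $\chi(\lm)=p$, and let $A$
be its addable node in the first row. Suppose $\lm^A$ has more than one normal
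node of residue $\alpha$. Then these nodes are $A$ and the bottom removable node
of $\lm$, and
\[
[\Res_\alpha D^{\lm^A}]=2[D^{\tilde\lm}]+[D^\lm]+
\begin{cases}
[D^{\cH_{(-1,0^{H-3},1,0)}(\lm)}]+y[D^{\cH_{(0,-1,0^{H-3},1)}(\lm)}]
&\text{if }H>2,\\
y[D^{\cH_{(1,-1)}(\lm)}]&\text{if }H=2.
\end{cases}
\]
Here $y=1$ if $h_{2,1}(\lm)\ge p$, and the term with $y$ is absent otherwise.
\end{theorem}
\begin{proof}
The condition $\chi(\lm)=p$ forces $2\le H<p$ and $b_1\ge p$, so $\lm$ is big.
Only the runner of $b_H$ carries two beads of $\lm^A$. Now apply
Lemma~\ref{l:res}. A sequence of $\cS_H$ with $\ep_2=-1$ is applicable exactly
when $b_2\ge p$, and the other sequence is always applicable.
\end{proof}

\subsection{Inducing almost completely splittable modules}
The beads of $\tilde\lm$ lie on distinct runners. So every
$\Res_\alpha D^{\tilde\lm}$ is zero or simple. The same holds for
$\Ind^\alpha D^{\tilde\lm}$ if there is at most one conormal node of residue
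$\alpha$. The next theorem covers all remaining cases.

\begin{theorem}\label{t:ind}
Let $\lm$ be a big partition of $n$ of height $H$, and let $\nu=\tilde\lm$.
Suppose $\nu$ has more than one conormal node of residue $\alpha$. Then it has
exactly two, namely $B=(H+1,1)$ and a node $A$ above it. We have
\[
[\Ind^\alpha D^\nu]=2[D^{\nu^A}]+[D^{\nu^B}]+Z,
\]
where, writing $[\theta]$ for the class of $D^{\cH_\theta(\nu^A)}$,
\[
Z=\begin{cases}
[(-2,2)]&\text{if }h_{2,1}(\lm)=p-1,\ H=2,\\
[(0,-1,1)]+[(1,-1,0)]&\text{if }h_{2,1}(\lm)=p-1,\ H=3,\\
[(0,-1,0^{H-3},1)]+[(0,-1,0^{H-4},1,0)]&\text{if }h_{2,1}(\lm)=p-1,\ H>3,\\
[(0,1,-1)]&\text{if }h_{1,1}(\lm)=2p-1,\ H=3,\\
2[D^{(n+1)}]&\text{if }h_{1,1}(\lm)=p^2-1,\ H=2,\\
0&\text{otherwise}.
\end{cases}
\]
In the fifth case $\Ind^\alpha D^\nu$ is uniserial with successive factors
$D^{\nu^A}$, $D^{(n+1)}$, $D^{\nu^B}$, $D^{(n+1)}$, $D^{\nu^A}$. In the other
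cases its radical modulo its socle is semisimple.
\end{theorem}
\begin{proof}
The beads of $\nu$ give at most one addable position on each runner. So one of
the conormal nodes is $B=(H+1,1)$, and $\Ind^\alpha=F_0$. The other node $A$
moves the bead of $\nu$ on runner $-1$; let this bead come from $b_i$. If $\nu$
has a bead on runner $0$, it must exceed the position of $A$, since $A$ and $B$
are conormal. The only two beads of $\nu$ at distance greater than $p$ are
$b_1-p$ and $b_H+p$. So there are two possibilities.
\begin{itemize}
\item[(I)] Runner $0$ carries no bead of $\nu$. Replacing $b_i$ by $b_i+1$ in
$\lm$ gives a big partition $\lm^+$, and $\nu^A=\widetilde{\lm^+}$.
\item[(II)] $i=1$ and $\chi(\lm)=p$. Then $\nu^A$ is a wall partition with
extreme beads $b_H$ and $b_H+p$, both on runner $0$.
\end{itemize}

Put $N=F_0D^\nu$ and $M=\rad N/\soc N$. The partition $\nu^B$ is $p$-regular, as
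$\nu\ne(1^{p-1})$. By Proposition~\ref{p:br}, $N$ has head and socle
$D^{\nu^A}$, the module $M$ is self-dual, and $[M:D^{\nu^B}]=1$. Let $D^\gm$ be
any other factor of $M$. By Propositions~\ref{p:twice} and~\ref{p:br}(a), we
have $\gm\vartriangleright\nu^A$ and $\nor_0(\gm)<\nor_0(\nu^A)$. Runner $-1$
carries no bead of $\gm$, so the last inequality means that $0$ is a bead of
$\gm$. Put
\[
\Gamma=\{\gm\vartriangleright\nu^A:\ 0\in\gm,\ \ext(\nu^A,\gm)\ne0\}.
\]
Every constituent of the head of $M$ is labelled by $\nu^B$ or by an element of
$\Gamma$.

\smallskip
\emph{Step 1: the set $\Gamma$.}
In case (I), Theorem~\ref{t:main} shows that $\Gamma$ consists of the
$\cH_\ep(\lm^+)$ with $\ep$ in the list and $b_i+1+p\ep_i=0$. Only $\ep_1$ and
$\ep_2$ can be negative, so $i\le2$. If $i=2$, the condition says that
$\ep_2=-1$ and $b_2=p-1$. If $i=1$, then $b_1+1\ge2p$, because $b_1-p$ is a
nonnegative position on runner $-1$. Hence either $\ep=(-2,1,1)$ and $b_1=2p-1$,
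or $\ep=(-p,p)$ and $b_1=p^2-1$. Note that
\[
\cH_\ep(\lm^+)=\cH_{(\ep_H-1,\ep_2,\dots,\ep_{H-1},\ep_1+1)}(\nu^A).
\]

In case (II), Theorem~\ref{t:wall} shows that $\Gamma$ consists of the
$\cH_\eta(\nu^A)$ with $\eta$ in the list and $b_H+p\eta_H=0$. Hence either
$\eta=(0,1,-1)$ and $b_1=2p-1$, or $\eta=(p-1,1-p)$ and $b_1=p^2-1$.

In both cases $\Gamma$ is exactly the set of partitions appearing in $Z$.

\smallskip
\emph{Step 2: each $\gm\in\Gamma$ occurs exactly once in the head of $M$.}
Since $\ext(\nu^A,\gm)=1$, it suffices to show that
$\Ext^1(N,D^\gm)\cong\Ext^1(D^\nu,E_0D^\gm)$ vanishes. In case (I),
$E_0D^\gm=0$. In case (II), $E_0D^\gm=D^{\cH_\ep(\lm)}$ with $\ep=(0,1,-1)$ or
$\ep=(p-1,1-p)$. Neither sequence is monotone or belongs to $\cS_H$, so
Lemma~\ref{l:swap} applies.

If $\Gamma$ is empty, Lemma~\ref{l:sd} now gives $M\cong D^{\nu^B}$.

\smallskip
\emph{Step 3: the first four cases.}
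If $b_2=p-1$, then $\nu^A$ has weight $2$. If $H=3$ and $b_1=2p-1$, then $p\ge5$,
and $\nu^A=\{b_3+p,b_2,p\}$ has weight $4$ in case (I) and $3$ in case (II). So
Proposition~\ref{p:gr}(c) applies.

Grade $N$ as in Proposition~\ref{p:gr}(a). Its head is in degree $-1$, so the
factors of $\rad N$ have degrees $\ge0$. By duality, the factors of $N/\soc N$
have degrees $\le0$. Thus all factors of $M$ have degree $0$. By
Proposition~\ref{p:gr}(c) again, $M$ is semisimple. So it equals its head, which
by Step~2 is $D^{\nu^B}\oplus\bigoplus_{\gm\in\Gamma}D^\gm$.

\smallskip
\emph{Step 4: the fifth case.}
Here $\nu^A=\{b_2+p,p^2-p\}$, and the only $\gm\vartriangleright\nu^A$ with
$0\in\gm$ is $(n+1)$. By Propositions~\ref{p:twice} and~\ref{p:two}(a), the
trivial module $D^\gm$ occurs in $N$ at most twice.

We claim that $D^\gm$ occurs in $S^{\nu^A}$ in degree $0$. By
Proposition~\ref{p:gr}(b), it suffices to show that every standard tableau of
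shape $\nu^A$ with residue sequence $0,1,2,\dots$ has degree $0$. Such a tableau
is a sequence of moves starting from $\{1,0\}$, in which the $k$th move takes a
bead from runner $k$ to runner $k+1$. So at each moment one bead rests on runner
$0$ while the other goes round. The roles can change only when both beads are on
runner $0$. Moves of the greater bead have degree $0$. A move of the smaller
bead has degree $1$ when it leaves runner $0$, degree $-1$ when it returns there,
and degree $0$ otherwise. The smaller bead starts at $0$ and ends at $p^2-p$, so
the total degree is $0$.

The nonsplit extension of $D^{\nu^A}$ by $D^\gm$ is unique, and it is a quotient
of both $S^{\nu^A}$ and $N$. So its two factors have equal degrees, and $D^\gm$
occurs in $N$ in degree $-1$. By self-duality it also occurs in degree $1$.
Therefore $[N:D^\gm]=2$.

If $D^{\nu^B}$ were in the head of $M$, it would split off. By Step~2 the
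complement would be a nonsplit self-extension of the trivial module, which is
impossible for $p>2$. So $M$ has length $3$, with head and socle $D^\gm$. Hence
$N$ is uniserial, as stated.
\end{proof}

The hypothesis of Conjecture~9.7 of \cite{S2} says that $h_{1,1}(\lm)$ is not
congruent to $-1$ modulo $p$. That conjecture therefore follows from the first
three cases and the last case of Theorem~\ref{t:ind}. Under the hypothesis of
Conjecture~9.9, we have $\nu=\{b_3+p,b_2,p-1\}$ with $b_2>b_3\ge p$. The
positions $0$ and $p$ are then conormal, and the conjecture is the fourth case.

\medskip
\emph{Example.} Let $p=3$ and $\lm=(7,6)$. Then $\tilde\lm=(8,5)$ and
$h_{1,1}(\lm)=8$, so
\[
[\Ind^1D^{(8,5)}]=2[D^{(8,6)}]+[D^{(8,5,1)}]+2[D^{(14)}].
\]

\end{document}
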